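\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}(n)}

\begin{document}
\title{Approximating Nash Equilibria in Network Design Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a network design game each of $n$ players buys a set of edges connecting its terminals, and the buyers of an edge pay for it in equal parts. Multicast games are the case where all players connect to one source. Finding a pure Nash equilibrium of a network design game is PLS-complete, and no polynomial-time algorithm was known for any constant approximation factor. Let $m$ be the number of edges. We prove the following.
\begin{itemize}
\item In every directed or undirected network, and for arbitrary edge costs, a $(1+\eps)$-approximate pure Nash equilibrium can be found in time $(nm)^{O(\eps^{-1}\log\eps^{-1})}$. In undirected networks its cost is within $O(\log n)$ of the optimum. Strategies are edge sets, as in the original definition of the game, and we rely on this: a player may spend an $\eps$-fraction of its cost on edges it does not need.
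\item If strategies must be simple paths, a $(1+\eps)$-approximate equilibrium of a multicast game can be found in time $2^{O(\sqrt{n\log(n/\eps)})}$, up to a polynomial factor.
\end{itemize}
The main tool is a family of truncated Rosenthal potentials, the $k$-th of which ignores the $k$ players who pay most. A weighted sum of their logarithms measures progress at all cost scales at once.
\end{abstract}

\section{Introduction}

Fair cost sharing is a basic model of a network built by its own users. In the game of Anshelevich et al.~\cite{ADKTWR}, every player chooses a set of edges that connects its terminals, and an edge of cost $c_e$ chosen by $h$ players costs each of them $c_e/h$. The case of a common source is the \emph{multicast game} of Chekuri et al.~\cite{CCLNO}.

These are congestion games, so they have pure Nash equilibria: every improving move lowers Rosenthal potential~\cite{Rosenthal}. The same argument gives an equilibrium whose cost is within the harmonic number $\Hn$ of the optimum~\cite{ADKTWR}. For undirected networks, Mamageishvili~\cite{Mamageishvili} recently improved this factor to $O((\log\log n)^2)$, and to $O(\log\log n)$ for multicast games. None of these proofs is efficient. Best-response dynamics can take exponentially many steps~\cite{ADKTWR}, and minimizing the potential is NP-hard~\cite{CCLNO}. Fomin, Golovach, Nederlof and Pilipczuk~\cite{FGNP} minimize the potential of a multicast game in time $3^n\cdot|G|^{O(1)}$. Their work is motivated by two questions: can an equilibrium be found in polynomial time, and can one find an equilibrium within a logarithmic factor of the optimum?

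For arbitrary terminal pairs, finding an exact equilibrium is PLS-complete, both in directed~\cite{Syrgkanis} and in undirected networks~\cite{BFMM}. It is therefore natural to ask for an \emph{$\alpha$-approximate} equilibrium, where no player can lower its cost by a factor larger than $\alpha$. In general congestion games this remains PLS-complete for every constant $\alpha$~\cite{SV}. For linear increasing costs, Caragiannis et al.~\cite{CFGS} reach $\alpha=2+\eps$ in polynomial time, and Skopalik and Ravindran Vijayalakshmi~\cite{SRV} reach $1.61+\eps$. Much less is known for cost sharing. The closest earlier work is by Bil\`o, Flammini, Monaco and Moscardelli~\cite{BFMM}. Their algorithm is polynomial for $\alpha=\Omega(n)$, and they obtain every fixed $\alpha>1$ on rings. The conference version of their paper also announced quasi-polynomial time for constant $\alpha$. Further positive results concern metric facility location with uniform costs~\cite{HT} and randomly perturbed costs~\cite{Giannakopoulos}.

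\paragraph{Our results.}
We give a polynomial-time approximation scheme for pure Nash equilibria of network design games (Theorem~\ref{thm:ptas}). It does not use the graph structure. It applies to every cost-sharing game with economies of scale in which a superset of a strategy is again a strategy and best responses can be computed. Started from any profile, it raises Rosenthal potential by a factor of at most $1+\eps$. In undirected networks we thus find a $(1+\eps)$-approximate equilibrium of cost $O(\log n)$ times the optimum. In the model of~\cite{ADKTWR}, this answers the approximate form of the first question above for all networks, and that of the second for undirected ones.

The difficulty is that the costs of the players may lie on exponentially separated scales. A move at a high scale can undo all the work done at lower scales, and a small change at a low scale can start a chain of moves that climbs back up. Our algorithm has two ingredients.
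\begin{itemize}
\item When a player leaves an edge, its place stays reserved, so the remaining users keep their price. At the end, the players who pay most fill the vacant places. That such players can afford edges of negligible cost is a simple observation, which we do not claim as new. But a player can fill only one place per edge, and there may be few such players.
\item Hence some reservations must be given up. We choose them using a potential that combines one term for each of $O(\eps^{-1}\log n)$ ranks in the list of players sorted by cost. It has polynomial range, and once it cannot be lowered noticeably, every player can afford the places assigned to it.
\end{itemize}

The scope of this result should be stated plainly. In~\cite{ADKTWR} a strategy is any edge set connecting the terminals, whereas many later papers, including~\cite{FGNP}, allow only simple paths. The choice is immaterial for exact equilibria, where nobody pays for a needless edge. It is not immaterial for approximate ones, and our equilibria do contain needless edges. We do not obtain polynomial time for simple paths. For that model we prove a weaker result (Theorem~\ref{thm:paths}): an approximate equilibrium of a multicast game can be found in time subexponential in $n$. Its proof combines the algorithm of~\cite{FGNP} with the scale-by-scale method of~\cite{CFGS}.

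\section{Preliminaries}

\paragraph{Cost-sharing games.}
There are $n\geq2$ players and a set $E$ of $m$ edges. Player $i$ has a nonempty family $S^i\subseteq 2^E$ of strategies. If $h$ players use an edge $e$, each pays a rational amount $c_e(h)\geq0$. We assume \emph{economies of scale}: the share $c_e(h)$ is non-increasing in $h$ and the total $h\,c_e(h)$ is non-decreasing. Equivalently,
\begin{equation}\label{eq:scale}
c_e(h')\leq c_e(h)\leq \frac{h'}{h}\,c_e(h')\qquad\text{for }1\leq h\leq h'\leq n.
\end{equation}
This covers \emph{fair sharing}, $c_e(h)=c_e/h$. We put $c_e(0)=c_e(1)$.

For a profile $s=(s^1,\dots,s^n)$, let $n_e(s)$ be the number of users of $e$. Player $i$ pays $c^i(s)=\sum_{e\in s^i}c_e(n_e(s))$, and the total cost is $c(s)=\sum_i c^i(s)$. The profile is an \emph{$\alpha$-approximate equilibrium} if $c^i(s)\leq\alpha\, c^i(s^{-i},P)$ for all $i$ and all $P\in S^i$, where $(s^{-i},P)$ is $s$ with $s^i$ replaced by $P$.

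The game is \emph{upward closed} if every superset of a strategy of a player is a strategy of that player. A \emph{best-response oracle} takes a player and non-negative prices on the edges, and returns a strategy of that player of least total price. In a \emph{network design game}, $E$ is the edge set of a directed or undirected graph $G$, and $S^i$ consists of all edge sets containing a path from the source of $i$ to its terminal. This game is upward closed, and the oracle is a shortest path computation. In the \emph{path version}, only the simple paths themselves are strategies.

\paragraph{Rosenthal potential.}
For $P\subseteq E$ write $\|P\|=\sum_{e\in P}c_e(1)$. The potential of $s$ is
\[
\Phi(s)=\sum_{e\in E}\sum_{h=1}^{n_e(s)}c_e(h).
\]
We use the same formula for the strategies of a subset of the players. When one player changes its strategy, $\Phi$ changes exactly as that player's cost does. Adding a player with strategy $P$ raises $\Phi$ by an amount between $0$ and $\|P\|$. By~\eqref{eq:scale}, $c(s)\leq\Phi(s)\leq\Hn\,c(s)$.

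\paragraph{Scales.}
Let $d_i=\min_{P\in S^i}\|P\|$. A player with $d_i=0$ can use edges that are free for everyone, and we discard such players. We number the others so that $d_1\geq\dots\geq d_n>0$. By~\eqref{eq:scale}, whatever the loads, a set $P$ costs between $\|P\|/n$ and $\|P\|$. So every strategy of $i$ costs at least $d_i/n$, and a best response $P$ costs at most $d_i$ and satisfies $\|P\|\leq nd_i$.

Both algorithms begin with a \emph{warm start}, in which each player in turn switches to a best response. This does not raise $\Phi$, and afterwards $\|s^i\|\leq nd_i$ for all $i$. We study the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Approximate Equilibrium}\\
\textbf{Input:} A cost-sharing game, a profile $s_0$, and a rational $\eps\in(0,\frac12]$.\\
\textbf{Problem:} Find a $(1+\eps)$-approximate equilibrium $s$ with $\Phi(s)\leq(1+\eps)\Phi(s_0)$.
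\end{minipage}}

\section{An approximation scheme}

In this section we prove our main result.

\begin{theorem}\label{thm:ptas}
For upward closed games, \textsc{Approximate Equilibrium} can be solved deterministically with
\[
(nm)^{O(\eps^{-1}\log\eps^{-1})}
\]
arithmetic operations and calls to a best-response oracle.
\end{theorem}

For fixed $\eps$, all numbers that occur have polynomial length. In an undirected network with fair sharing we may take for $s_0$ a $2$-approximate Steiner forest~\cite{AKR}, whose potential is at most $2\Hn$ times the optimum cost. This gives the following.

\begin{corollary}
For every fixed $\eps>0$, a $(1+\eps)$-approximate equilibrium of a directed or undirected network design game can be found in polynomial time. For undirected networks with fair sharing, one can find such an equilibrium of cost at most $2(1+\eps)\Hn$ times the optimum.
\end{corollary}

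\noindent\textbf{States and truncated potentials.}
A \emph{state} consists of a profile $(P_1,\dots,P_n)$, in which $e$ has $n_e$ users, and of integer \emph{reserved loads} $\nu_e$ with $n_e\leq\nu_e\leq n$. The \emph{price} of $e$ is $x_e=c_e(\nu_e)$, and the \emph{nominal cost} of player $i$ is $C_i=\sum_{e\in P_i}x_e$.

Sort the nominal costs as $C_{(1)}\geq\dots\geq C_{(n)}$, breaking ties by index. For $0\leq k<n$, let $R_k$ be the set of the first $k$ players in this order, and let $u_e(k)$ be the number of users of $e$ outside $R_k$. Define
\begin{align*}
T_k&=\sum_{i\notin R_k}C_i=\sum_e x_eu_e(k), &
A_e(k,\nu)&=\sum_{h=k+1}^{\nu}\bigl(c_e(h)-c_e(\nu)\bigr),\\
V_k&=T_k+\sum_eA_e(k,\nu_e), &
\gamma_e(k)&=(\nu_e-1-k)^+-u_e(k),
\end{align*}
where $z^+=\max\{z,0\}$. Note that $T_k$ is the least total nominal cost of any $n-k$ players. Also, $A_e(k,\nu)\geq0$, and for $\nu\geq1$,
\begin{equation}\label{eq:A}
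A_e(k,\nu)-A_e(k,\nu-1)=(\nu-1-k)^+\bigl(c_e(\nu-1)-c_e(\nu)\bigr).
\end{equation}
For $k=0$ we have
\begin{equation}\label{eq:V0}
V_0=\Phi(P_1,\dots,P_n)+\sum_e\sum_{h=n_e+1}^{\nu_e}\bigl(c_e(h)-x_e\bigr).
\end{equation}
Thus $V_0$ is the standard upper bound on a concave function by a tangent, taken at the reserved loads. The function $V_k$ is the analogous quantity when the $k$ most expensive players are ignored and $k$ places on each edge are given for free. The \emph{gap} $\gamma_e(k)$ is, roughly, the number of places on $e$ that would stay vacant even if all of $R_k$ bought $e$. Since $u_e(k)\leq u_e(k')+k'-k$ for $k\leq k'$,
\begin{equation}\label{eq:mono}
\gamma_e(k')>0\ \text{ and }\ k\leq k'\quad\Longrightarrow\quad\gamma_e(k)\geq\gamma_e(k').
\end{equation}

\noindent\textbf{The algorithm.}
Put $L=\lceil10/\eps\rceil$, $\delta=1/L$, $\Gamma=48L^2$ and $M=4n^3m$. Define ranks $0=k_0<k_1<\dots<k_J=n-1$ by
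\[
k_{j+1}=\min\{n-1,\ \lfloor(1+\delta)k_j\rfloor+1\}.
\]
Then $J=O(L\log n)$, and $k_{j+1}\leq2k_j$ for $j\geq1$. Finally, let
\[
\tau=\frac{\delta^2}{4mM\Gamma^J},\qquad \Psi=\sum_{j=0}^J\Gamma^{-j}\ln V_{k_j}.
\]

We want vacancies only on edges so heavily loaded that one user more or less hardly changes the price. To arrange this, let $a=\min\{L,n\}$ and call the players $1,\dots,a$ \emph{anchors}. Call an edge \emph{cheap} if $c_e(1)\leq\delta d_a/(nm)$. The set $E_0$ of cheap edges satisfies
\begin{equation}\label{eq:cheap}
\|E_0\|\leq\delta d_a/n.
\end{equation}
After the warm start from $s_0$, add $E_0$ to the strategy of each anchor and set $\nu_e=n_e$ for all $e$. Then perform the following steps, in any order, as long as one applies.
\begin{description}
\item[Move.] For a player $i$, let $n_e^{-i}$ be the number of other users of $e$, and put
\[
\pi^i_e=c_e\bigl(\max\{\nu_e,\,n_e^{-i}+1\}\bigr).
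\]
Let $P'_i$ be the strategy returned by the oracle for the prices $\pi^i$, with $E_0$ added if $i$ is an anchor. If $(1+\delta)\,\pi^i(P'_i)<C_i$, replace $P_i$ by $P'_i$. Then, with the new numbers of users, set $\nu_e:=\max\{\nu_e,n_e\}$ on cheap edges and $\nu_e:=n_e$ on all others.
\item[Release.] If an edge $e$ satisfies
\begin{equation}\label{eq:release}
x_e\sum_{j=0}^J\Gamma^{-j}\,\frac{\gamma_e(k_j)}{V_{k_j}}>\tau,
\end{equation}
decrease $\nu_e$ by one.
\end{description}
After a move, the nominal cost of the mover is $\pi^i(P'_i)$. If~\eqref{eq:release} holds, then some gap of $e$ is positive. By~\eqref{eq:mono} we get $\gamma_e(0)>0$, so a release preserves $\nu_e\geq n_e$. A move is \emph{minor} if the mover is not an anchor and its old strategy is contained in $E_0$. All other moves are \emph{major}.

\begin{lemma}\label{lem:inv}
Every state reached by the algorithm has the following properties.
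\begin{itemize}
\item[(i)] If $\nu_e>n_e$, then $e$ is cheap and $\nu_e>L$.
\item[(ii)] $\|P_i\|\leq2nd_i$ for every player $i$.
\item[(iii)] $d_{k+1}/n\leq C_{(k+1)}\leq T_k\leq V_k\leq Md_{k+1}/n$ for $0\leq k<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Only cheap edges can have $\nu_e>n_e$, and all anchors use them. For such an edge $a\leq n_e<\nu_e\leq n$, so $a=L$. This proves (i). The oracle always returns a strategy $P$ with $\|P\|\leq nd_i$, and (ii) follows from~\eqref{eq:cheap}.

For (iii), the players $1,\dots,k+1$ have nominal cost at least $d_{k+1}/n$, which gives the first inequality. The next two are immediate. By (ii), $T_k\leq\sum_{i>k}C_i\leq2n^2d_{k+1}$. If $A_e(k,\nu_e)>0$, then $\nu_e>k$, so at some moment $e$ had more than $k$ users. One of them had index at least $k+1$, so $c_e(1)\leq2nd_{k+1}$ by (ii), and $A_e(k,\nu_e)\leq2n^2d_{k+1}$. Hence $V_k\leq2n^2(m+1)d_{k+1}\leq Md_{k+1}/n$.
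\end{proof}

\begin{lemma}\label{lem:steps}
The steps have the following effects.
\begin{itemize}
\item[(i)] No step increases $V_0$, and a move of player $i$ decreases it by at least $\delta C_i/2$.
\item[(ii)] A minor move increases no $V_k$ and no nominal cost.
\item[(iii)] Consider a release of $e$, and let $\lambda=(c_e(\nu_e-1)-x_e)/x_e$. It multiplies each nominal cost by at most $1+\lambda$, and it decreases $\Psi$ by at least $\tau\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
To bound $V_k$ after a change, we may sum the new nominal costs over the players outside the \emph{old} set $R_k$, because $T_k$ is a minimum over all sets of $n-k$ players.

Suppose first that some $\nu_e>n_e$ is decreased by one, and let $\Delta=c_e(\nu_e-1)-x_e\geq0$. Each user of $e$ pays $\Delta$ more. By~\eqref{eq:A},
\begin{equation}\label{eq:lower}
V_k^{\rm new}-V_k\leq u_e(k)\Delta-(\nu_e-1-k)^+\Delta=-\gamma_e(k)\Delta.
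\end{equation}
As $\gamma_e(0)=\nu_e-1-n_e\geq0$, the value $V_0$ does not increase. For a release, $\Delta=\lambda x_e$, so the price of $e$ is multiplied by $1+\lambda$. Using $\ln(1+z)\leq z$, \eqref{eq:lower} and~\eqref{eq:release},
\[
\Psi^{\rm new}-\Psi\leq-\lambda x_e\sum_{j}\Gamma^{-j}\frac{\gamma_e(k_j)}{V_{k_j}}\leq-\tau\lambda.
\]
This proves (iii).

Now split a move of $i$ into two parts. In the first part we replace $P_i$ by $P'_i$ and set $\nu_e:=\max\{\nu_e,n_e\}$ on all edges. In the second we decrease $\nu_e$ on the non-cheap edges that $i$ has left. We have just seen that the second part does not increase $V_0$, and in a minor move it is empty.

In the first part no price rises, and the nominal cost of $i$ falls by more than $\frac{\delta}{1+\delta}C_i\geq\delta C_i/2$. Suppose the reserved load of $e$ grows from $\nu$ to $\nu+1$, and let $\Delta=c_e(\nu)-c_e(\nu+1)$. By~\eqref{eq:A}, the term of $e$ in $V_k$ grows by $(\nu-k)^+\Delta$. But $e$ has exactly $\nu$ users other than $i$. At least $(\nu-k)^+$ of them lie outside $R_k$, and each saves $\Delta$. So no $V_k$ increases. For $k=0$ the saving of $i$ is counted as well. This proves (i) and (ii).
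\end{proof}

\begin{lemma}\label{lem:time}
The algorithm stops after $(nm)^{O(L\log L)}$ steps.
\end{lemma}

\begin{proof}
We first count major moves. A move of an anchor $t<a$ has \emph{type} $t$, and every other major move has type $a$. The author of a move of type $t$ is either the anchor $t$, or $t=a$ and the author uses a non-cheap edge. In both cases its nominal cost is at least $\delta d_t/(n^2m)$. By Lemma~\ref{lem:steps}(i), the move lowers $V_0$ by at least $\delta^2d_t/(2n^2m)$. On the other hand, \eqref{eq:V0}, \eqref{eq:cheap} and Lemma~\ref{lem:inv} give
\[
0\leq V_0-\Phi(P_1,\dots,P_{t-1})\leq\sum_{i\geq t}\|P_i\|+n\|E_0\|\leq3n^2d_t.
\]
The strategies $P_1,\dots,P_{t-1}$ change only in moves of type less than $t$. So a stretch of steps without such moves contains at most $K=6n^4mL^2$ moves of type $t$. By induction on $t$, there are fewer than $(K+1)^t$ moves of type at most $t$. Hence there are fewer than $(K+1)^L$ major moves.

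Now consider a stretch without major moves. By Lemma~\ref{lem:steps}, $\Psi$ does not increase during it. By Lemma~\ref{lem:inv}(iii), $\Psi$ stays in an interval of length at most $2\ln M$. So the numbers $\lambda$ of all releases in the stretch add up to at most $2\tau^{-1}\ln M$, and this also bounds the total increase of each $\ln C_i$. Every move of $i$ lowers $\ln C_i$ by more than $\ln(1+\delta)$, and $d_i/n\leq C_i\leq2nd_i$ throughout. The stretch therefore contains at most
\[
N=n\cdot\frac{\ln(2n^2)+2\tau^{-1}\ln M}{\ln(1+\delta)}
\]
moves. The sum $\sum_e\nu_e$ lies in $[0,nm]$, grows by at most $m$ in a move, and drops by one in a release. So the stretch contains at most $m(n+N)$ releases. Since $\Gamma^J=n^{O(L\log L)}$, the lemma follows.
\end{proof}

From now on we consider the final state. For $0\leq j\leq J$ let
\[
D_j=\{e\in E:\ \gamma_e(k_j)>\delta\nu_e\}.
\]
By~\eqref{eq:mono}, $D_0\supseteq D_1\supseteq\dots\supseteq D_J$, and $D_J=\emptyset$ because $\nu_e\leq n$. We shall ask every player of $R_{k_j}$ to buy all of $D_j$. The next lemma, which is the heart of the proof, says that they can afford it.

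\begin{lemma}\label{lem:afford}
For $1\leq j\leq J$ we have $\sum_{e\in D_j}x_e\leq\delta\, C_{(k_j+1)}$.
\end{lemma}

\begin{proof}
Write $k=k_j\geq1$ and $C=C_{(k+1)}$. For $r=0,\dots,J-j$, abbreviate $T_{k_{j+r}}$ to $T^r$ and $V_{k_{j+r}}$ to $V^r$. Sums over $r$ below run from $1$ to $J-j$. Let $D^+$ be the set of edges with $\gamma_e(k)>0$. For $D\subseteq D^+$ put
\[
Y(D)=\sum_{e\in D}x_e\gamma_e(k),\qquad X(D)=\sum_{e\in D}x_e\nu_e.
\]

No edge satisfies~\eqref{eq:release}. We add the reverse inequalities over $e\in D$. By~\eqref{eq:mono}, the terms with ranks $k_l<k$ are non-negative, and we drop them. For ranks $k_l>k$ we use $\gamma_e(k_l)\geq-u_e(k_l)$ and
\[
\sum_{e\in D}x_eu_e(k_l)\leq\min\{T_{k_l},X(D)\}.
\]
Then we multiply by $\Gamma^jV^0$. Lemma~\ref{lem:inv}(iii) gives $V^0\leq MC$, so $m\tau\Gamma^jV^0\leq\delta^2C/4$. We obtain
\begin{equation}\label{eq:firstorder}
Y(D)\leq\frac{\delta^2}{4}C+\sum_{r}\Gamma^{-r}\min\{T^r,X(D)\}\,\frac{V^0}{V^r}.
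\end{equation}

Next we compare $V^0$ with $V^r$. For $k<h\leq\nu_e$, inequality~\eqref{eq:scale} gives
\[
c_e(h)-x_e\leq x_e\frac{\nu_e-h}{h}\leq\frac{x_e(\nu_e-1-k)^+}{h}\leq\frac{x_e\bigl(u_e(k)+\gamma_e(k)^+\bigr)}{h}.
\]
Since $k_{j+r}\leq2^rk$, the sum of $1/h$ over $k<h\leq k_{j+r}$ is at most $r$. Writing $Y=Y(D^+)$ and summing over $h$ and $e$, we get
\begin{equation}\label{eq:compare}
0\leq V^0-V^r\leq(T^0-T^r)+r\,(T^0+Y).
\end{equation}
We also record that
\begin{equation}\label{eq:sigma}
\sum_{r}(6/\Gamma)^r\leq12/\Gamma=\delta^2/4.
\end{equation}

\begin{claim}\label{cl:Y}
$Y\leq T^0$.
\end{claim}

\begin{proof}
By $T^r\leq V^r$ and~\eqref{eq:compare},
\[
T^r\,\frac{V^0}{V^r}\leq T^r+(V^0-V^r)\leq T^0+r(T^0+Y)\leq6^r(T^0+Y).
\]
Apply~\eqref{eq:firstorder} to $D^+$. With~\eqref{eq:sigma} and $C\leq T^0$, this gives $Y\leq T^0/4+(T^0+Y)/4$, and the claim follows.
\end{proof}

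The difference $T^0-T^r$ is a sum of fewer than $2^rk$ nominal costs, each at most $C$. By~\eqref{eq:compare} and Claim~\ref{cl:Y},
\[
V^0\leq V^r+(2r+1)(T^0-T^r)+2rT^r\leq(2r+1)\bigl(V^r+2^rkC\bigr).
\]
Let $X=X(D_j)$. Using $T^r\leq V^r$ once more,
\[
\min\{T^r,X\}\,\frac{V^0}{V^r}\leq(2r+1)\bigl(X+2^rkC\bigr)\leq6^r(X+kC).
\]
By the definition of $D_j$ we have $Y(D_j)\geq\delta X$. So~\eqref{eq:firstorder} for $D_j$, together with~\eqref{eq:sigma}, yields
\[
\delta X\leq\frac{\delta^2}{4}C+\frac{\delta^2}{4}(X+kC).
\]
Hence $X\leq\delta kC$. Every edge of $D_j$ has $\nu_e>k$, and therefore $\sum_{e\in D_j}x_e\leq X/k\leq\delta C$.
\end{proof}

It remains to fill the vacancies and check the equilibrium condition.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Run the algorithm, and output the profile
\[
s^i=P_i\ \cup\bigcup_{j:\ i\in R_{k_j}}D_j .
\]
The sets $s^i$ are strategies because the game is upward closed. Finding and performing a step takes $n$ oracle calls and polynomially many operations, so Lemma~\ref{lem:time} gives the running time. Let $\ell_e=n_e(s)$.

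\medskip
\noindent\textbf{Loads.}
We show that
\begin{equation}\label{eq:loads}
\ell_e=\nu_e\ \text{ if }n_e=\nu_e,\qquad (1-4\delta)\nu_e\leq\ell_e<\nu_e\ \text{ if }n_e<\nu_e.
\end{equation}
If $n_e=\nu_e$, then $e\notin D_0$ and no user is added. Suppose that $n_e<\nu_e$. Let $j$ be the largest index with $e\in D_j$, and let $j=0$ if there is none. The users of $e$ in $s$ are its old users together with $R_{k_j}$, so $\ell_e=k_j+u_e(k_j)$. This is less than $\nu_e$: for $j=0$ by assumption, and for $j\geq1$ because $\gamma_e(k_j)>0$. Next, $j<J$ and $e\notin D_{j+1}$, so
\[
k_{j+1}+u_e(k_{j+1})\geq\nu_e-1-\delta\nu_e.
\]
Moreover, $u_e(k_j)\geq u_e(k_{j+1})$ and $k_{j+1}-k_j\leq1+\delta k_j\leq1+\delta\nu_e$. Thus $\ell_e\geq\nu_e-2-2\delta\nu_e$. As $\nu_e>1/\delta$ by Lemma~\ref{lem:inv}(i), we obtain~\eqref{eq:loads}.

\medskip
\noindent\textbf{Payments.}
The sets $D_j$ are nested, so player $i$ receives at most one of them, for the least $j$ with $i\in R_{k_j}$. Here $j\geq1$ and $C_i\geq C_{(k_j+1)}$. By Lemma~\ref{lem:afford}, $\sum_{e\in s^i}x_e\leq(1+\delta)C_i$. By~\eqref{eq:scale} and~\eqref{eq:loads}, the true share of each edge is at most $x_e/(1-4\delta)$. Hence
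\begin{equation}\label{eq:pay}
c^i(s)\leq\frac{1+\delta}{1-4\delta}\,C_i.
\end{equation}

\noindent\textbf{Deviations.}
Suppose that $i$ deviates from $s$ to a strategy containing $e$. By~\eqref{eq:loads}, the load of $e$ becomes $n_e^{-i}+1$ if $n_e=\nu_e$, and at most $\nu_e$ otherwise. So $i$ pays at least $\pi_e^i$ for $e$. Every deviation therefore costs at least $\mu_i=\min_{P\in S^i}\pi^i(P)$, and $\mu_i\geq d_i/n$. By~\eqref{eq:cheap}, $\pi^i(P'_i)\leq(1+\delta)\mu_i$. No move applies in the final state, so $C_i\leq(1+\delta)^2\mu_i$. With~\eqref{eq:pay} and $\delta\leq1/20$,
\[
c^i(s)\leq\frac{(1+\delta)^3}{1-4\delta}\,\mu_i\leq(1+10\delta)\mu_i\leq(1+\eps)\mu_i.
\]
Thus $s$ is a $(1+\eps)$-approximate equilibrium.

\medskip
\noindent\textbf{Potential.}
Adding $E_0$ to the anchors raises $\Phi$ by at most $a\delta d_a/n$. This is at most $\delta\Phi(s_0)$, since each anchor pays at least $d_a/n$ in $s_0$. By~\eqref{eq:V0}, initially $V_0\leq(1+\delta)\Phi(s_0)$, and $V_0$ never increases. By~\eqref{eq:A}, $A_e(0,\ell_e)\leq A_e(0,\nu_e)$. Using~\eqref{eq:pay}, we conclude that
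\[
\Phi(s)=c(s)+\sum_eA_e(0,\ell_e)\leq\frac{1+\delta}{1-4\delta}\,V_0\leq(1+\eps)\Phi(s_0).\qedhere
\]
\end{proof}

\section{Multicast games with simple paths}

We now turn to the path version of a directed multicast game, where nobody can fill a vacancy.

\begin{theorem}\label{thm:paths}
For the path version of multicast games, \textsc{Approximate Equilibrium} can be solved in time $2^{O(\sqrt{n\log(n/\eps)})}\cdot(|I|/\eps)^{O(1)}$, where $|I|$ is the length of the input.
\end{theorem}

We need the following result, which is Theorem~3.3 of~\cite{FGNP} applied as in the proof of their Theorem~3.1.

\begin{theorem}[\cite{FGNP}]\label{thm:dp}
Let $s$ be a profile of the path version of a multicast game with non-negative, non-increasing shares, and let $B$ be a set of players. A profile minimizing $\Phi$ among those that agree with $s$ outside $B$ can be found in time $3^{|B|}\cdot|G|^{O(1)}$.
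\end{theorem}

We call this operation \emph{reoptimizing} $B$. As in~\cite{CFGS}, we treat the scales from the largest to the smallest. A scale with few players can be reoptimized exactly, and then it stops every chain of moves coming from below. Scales with many players cannot be numerous.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $\delta=\eps/4$, $Q=8n^6/\delta^2$ and $b=\lceil\sqrt{n\log Q}\rceil$. For an integer $t$, \emph{band} $t$ is the set of players with $Q^t\leq d_i<Q^{t+1}$. We consider the bands from the one just above the highest nonempty band to the one just below the lowest; their number is polynomial in $|I|$. A band is \emph{thin} if it has at most $b$ players. Let $B_1,\dots,B_q$ be the thin bands, with indices $t_1>\dots>t_q$, and put $\beta_p=Q^{t_p}$. Then $B_1=B_q=\emptyset$ and $t_p-t_{p+1}\leq n/b+1$. The sets
\[
\Pi_p=\{i:\ Q\beta_{p+1}\leq d_i<Q\beta_p\},\qquad 1\leq p<q,
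\]
partition the players, and $B_p\subseteq\Pi_p$.

\medskip
\noindent\textbf{The algorithm.}
After the warm start, run phases $p=1,\dots,q-1$. In phase $p$, perform the following steps as long as one applies.
\begin{itemize}
\item[(a)] A player of $\Pi_p$ switches to a best response, if this lowers its cost by a factor larger than $1+\delta$.
\item[(b)] The band $B_{p+1}$ is reoptimized, if this lowers $\Phi$ by more than $\beta_{p+1}$.
\end{itemize}
Every step lowers $\Phi$. After (b), every player of $B_{p+1}$ uses a best response. So $\|s^i\|\leq nd_i$ holds at all times.

\begin{claim}\label{cl:drop}
During phase $p$, the potential drops by at most $2n^2\beta_p$.
\end{claim}

\begin{proof}
Let $s$ be the profile at the start of the phase, and $s'$ any later profile of the phase. Let $s''$ agree with $s'$ on $B_p$ and with $s$ elsewhere. Either $B_p$ is empty, or step (b) of the previous phase does not apply to $s$. Hence $\Phi(s)\leq\Phi(s'')+\beta_p$. The profiles $s''$ and $s'$ differ only on players with $d_i<\beta_p$. Remove these players from $s'$ and add them back with their strategies from $s$. This shows $\Phi(s'')\leq\Phi(s')+n^2\beta_p$.
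\end{proof}

\noindent\textbf{Running time.}
A step (a) of player $i$ lowers $\Phi$ by at least $\delta d_i/(2n)\geq\beta_{p+1}$. By Claim~\ref{cl:drop}, phase $p$ has at most $2n^2\beta_p/\beta_{p+1}\leq2n^2Q^{n/b+1}$ steps. By Theorem~\ref{thm:dp}, each takes time $3^b\cdot|I|^{O(1)}$. The choice of $b$ gives the stated bound.

\medskip
\noindent\textbf{Stability.}
Claim~\ref{cl:drop} also shows that a player $j$ who makes a step (a) in phase $p$ has $d_j\leq4n^3\beta_p/\delta$. The players of $B_{p+1}$ satisfy this bound too. Now fix $i\in\Pi_p$. At the end of phase $p$, player $i$ cannot improve by a factor larger than $1+\delta$. Every player $j$ whose path changes later has $d_j\leq4n^3\beta_{p+1}/\delta<d_i$, so $i$ keeps its path. Let $F$ be the union of the paths of these players at the end of phase $p$ and at the end of the algorithm. Then
\[
\|F\|\leq2n\cdot n\cdot\frac{4n^3\beta_{p+1}}{\delta}=\frac{\delta Q\beta_{p+1}}{n}\leq\frac{\delta d_i}{n}.
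\]
Outside $F$ the loads at these two moments agree. So the cost of any strategy of $i$ differs between them by at most $\delta d_i/n$. Since this cost is always at least $d_i/n$, it differs by a factor of at most $1+\delta$. In the final profile, $i$ therefore cannot improve by a factor larger than $(1+\delta)^3\leq1+\eps$.
\end{proof}

\end{document}
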